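\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}

\title{Quantitative Runge Approximation from the Three Balls Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the quantitative Runge approximation theorem of R\"uland and Salo in its original generality. Apart from textbook facts, it uses only the interior three balls inequality. It needs no stability estimate for the Cauchy problem, no higher integrability of gradients and no singular value decomposition. It also applies when zero is a Dirichlet eigenvalue.
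\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note concerns the \emph{cost of Runge approximation}. By the work of Lax \cite{L56} and Malgrange \cite{M56}, a solution of an elliptic equation in a domain $D_1$ is, under natural assumptions, an $L^2$ limit of solutions in a larger domain $D_2$. R\"uland and Salo \cite{RS19} bounded the size of the approximating solutions in terms of the error. Our aim is a simpler proof of their bound.

The setting is as follows. Let $D_1\Subset D_2\subset\R^n$, $n\geq2$, be bounded Lipschitz domains with $D_2\setminus\overline{D}_1$ connected, and let $\Gamma\subset\p D_2$ be relatively open and nonempty. Let
\[
L:=\p_i a^{ij}\p_j+c
\]
have real measurable coefficients, with $(a^{ij})$ symmetric. We assume that for some $K\geq1$, almost everywhere in $D_2$,
\begin{equation}
\label{eq:coeff}
K^{-1}I\leq (a^{ij})\leq KI,\qquad |c|\leq K,\qquad\text{and, if $n\geq3$,}\quad |\nabla a^{ij}|\leq K.
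\end{equation}
Write $\widetilde H^{1/2}(\Gamma)$ for the closure in $H^{1/2}(\p D_2)$ of the functions supported in $\Gamma$, and put
\begin{align*}
S_1&:=\{h\in H^1(D_1): Lh=0\text{ in }D_1\},\\
S_2&:=\{u\in H^1(D_2): Lu=0\text{ in }D_2,\ u|_{\p D_2}\in\widetilde H^{1/2}(\Gamma)\}.
\end{align*}

\begin{thm}[{\cite[Theorem 2]{RS19}}]
\label{thm:main}
There are $C>1$ and $\mu>0$, depending only on $D_1,D_2,\Gamma,n,K$, with the following property. Given $h\in S_1$ and $\epsilon\in(0,1)$, one can find $u\in S_2$ such that
\[
\|h-u\|_{L^2(D_1)}\leq\epsilon\|h\|_{H^1(D_1)},\qquad
\|u\|_{H^{1/2}(\p D_2)}\leq Ce^{C\epsilon^{-\mu}}\|h\|_{L^2(D_1)}.
\]
\end{thm}

Exponential growth cannot be avoided \cite[Section 5]{RS19}. For solutions that extend beyond $\overline{D}_1$ the cost is polynomial, and our argument gives this as well.

\begin{thm}[{\cite[Theorem 3]{RS19}}]
\label{thm:poly}
Let $\tilde D$ be a Lipschitz domain with $D_1\Subset\tilde D\Subset D_2$. There are $C,\mu\geq1$, depending only on $D_1,D_2,\tilde D,\Gamma,n,K$, with the following property. Given a solution $h\in H^1(\tilde D)$ of $Lh=0$ in $\tilde D$ and $\epsilon\in(0,1)$, one can find $u\in S_2$ such that
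\[
\|h-u\|_{L^2(D_1)}\leq\epsilon\|h\|_{H^1(\tilde D)},\qquad
\|u\|_{H^{1/2}(\p D_2)}\leq C\epsilon^{-\mu}\|h\|_{L^2(D_1)}.
\]
\end{thm}

In \cite{RS19} it is also assumed that zero is not a Dirichlet eigenvalue of $L$ in $D_2$. We do not need this.

The difficulty in Theorem \ref{thm:main} is to show that a solution of a dual equation, with an $L^2$ source in $D_1$, is small in $H^1$ outside $D_1$, all the way up to $\p D_1$. In \cite{RS19}, smallness in $L^2$ is taken from the global logarithmic stability theorem for the Cauchy problem \cite[Theorem 1.9]{ARRV09}. It is upgraded to $H^1$ by the $L^p$ gradient estimates of \cite{M63}, \cite{JK95}. The approximation is then built from a singular value decomposition, which is set up using the qualitative Runge theorem. The extensions in \cite{CW19}, \cite{GRZ21} keep this scheme, and \cite{CT25} follows it in a smoother setting, with $H^2$ regularity in place of the $L^p$ estimates. For an analogue of Theorem \ref{thm:poly} in a slab, \cite{ZDJ26} uses a cutoff and a quadratic minimization, together with interior stability for the Cauchy problem.

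Some form of quantitative unique continuation has to enter any proof, by \cite[Proposition 3.1]{RS19}. We use only the three balls inequality, the local estimate from which the stability theory of \cite{ARRV09} starts. The main observation is that in its $H^1$ form at scale $s$, an $L^2$ source carries a factor $s$. Small balls may therefore \emph{overlap the source region} $D_1$. Summing over a layer of balls gives a single estimate, \eqref{eq:layer} below, which both carries smallness towards $\p D_1$ and closes the remaining gap. It replaces the Cauchy stability theorem and the $L^p$ theory at once. The approximating solution is then read off from the Riesz representation theorem.

We have not found this use of \eqref{eq:layer} in the literature, but the other devices are known. The duality with unique continuation comes from \cite{L56}, \cite{M56}, and in quantitative form from \cite{R95}, \cite{RS19}. The integration by parts in the proof of Theorem \ref{thm:main} is that of \cite{RS19}. Enlarging the domain across $\Gamma$ and iterating over geometrically shrinking balls are used in \cite{ARRV09}. Three balls inequalities for gradients are standard, see for instance \cite{ARS00}. Applying the Riesz theorem in a norm given by an observability estimate is a method from control theory \cite{FI96}.

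\subsection*{Organization of the article}
Section \ref{sec:balls} states the three balls inequality and puts it in $H^1$ form. Section \ref{sec:ucp} proves the layer estimate and the resulting unique continuation bound. Theorems \ref{thm:main} and \ref{thm:poly} are deduced in Section \ref{sec:runge}.

\section{The Three Balls Inequality}
\label{sec:balls}

We first fix some conventions. All functions are real valued, since real and imaginary parts can be approximated separately. We set
\[
b_U(v,w):=\int_U(a^{ij}\p_iv\,\p_jw-cvw)\,dx,
\]
so that $Lw=f$ in $U$ means $b_U(w,\varphi)=-(f,\varphi)_{L^2(U)}$ for all $\varphi\in H^1_0(U)$.

After increasing $K$ by a factor depending on $D_2$, we may assume that \eqref{eq:coeff} holds in $\R^n$. Indeed, extend $c$ by zero and, if $n=2$, extend $(a^{ij})$ by $I$. If $n\geq3$, take a symmetric Lipschitz extension of $(a^{ij})$ and compose it with the nearest point projection onto the convex set $\{K^{-1}I\leq a\leq KI\}$.

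The next statement is the only result that we quote. The balls in it are concentric, with arbitrary centre.

\begin{prop}[{\cite[Theorems 1.10 and 4.4]{ARRV09}}]
\label{prop:balls}
For each $\Lambda\geq2$ there are $N\geq2\Lambda$, $C\geq1$ and $s_0,\theta\in(0,1)$, depending only on $n,K,\Lambda$, such that
\[
\|v\|_{L^2(B_{2\Lambda s})}\leq C\big(\|v\|_{L^2(B_s)}+s^2\|Lv\|_{L^2(B_{Ns})}\big)^{\theta}
\big(\|v\|_{L^2(B_{Ns})}+s^2\|Lv\|_{L^2(B_{Ns})}\big)^{1-\theta}
\]
whenever $0<s\leq s_0$, $v\in H^1(B_{Ns})$ and $Lv\in L^2(B_{Ns})$.
\end{prop}

Only one triple of radii is really involved, as the case $s=s_0$ implies the others by dilation. Subtracting a mean value gives an inequality for the usual, unscaled $H^1$ norms.

\begin{lem}
\label{lem:H1}
Let $\Lambda,N,s_0,\theta$ be as in Proposition \ref{prop:balls} and let $0<s\leq s_0$. For $w\in H^1(B_{Ns})$ with $Lw\in L^2(B_{Ns})$, put
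\[
P:=\|w\|_{H^1(B_s)}+s\|Lw\|_{L^2(B_{Ns})},\qquad Q:=\|w\|_{H^1(B_{Ns})}+s\|Lw\|_{L^2(B_{Ns})}.
\]
Then $\|w\|_{H^1(B_{\Lambda s})}\leq CP^\theta Q^{1-\theta}$, where $C$ depends only on $n,K,\Lambda$.
\end{lem}

\begin{proof}
Let $m$ be the mean of $w$ over $B_s$ and let $v=w-m$. Then $\|m\|_{L^2(B_{Ns})}\leq CP$. Since $Lv=Lw-cm$, also $s\|Lv\|_{L^2(B_{Ns})}\leq CP$. Poincar\'e's inequality gives $\|v\|_{L^2(B_s)}\leq CsP$ and $\|v\|_{L^2(B_{Ns})}\leq CsQ$. As $P\leq Q$, Proposition \ref{prop:balls} yields $\|v\|_{L^2(B_{2\Lambda s})}\leq CsP^\theta Q^{1-\theta}$. By Caccioppoli's inequality,
\[
\|w\|_{H^1(B_{\Lambda s})}\leq\|m\|_{L^2(B_{\Lambda s})}+Cs^{-1}\|v\|_{L^2(B_{2\Lambda s})}+Cs\|Lv\|_{L^2(B_{2\Lambda s})}\leq CP^\theta Q^{1-\theta}.\qedhere
\]
\end{proof}

The usual chain of balls now propagates smallness to compact subsets.

\begin{lem}
\label{lem:chain}
Let $U$ be open and connected, let $\omega\subset U$ be a ball and let $G\Subset U$ be open. There are $C\geq1$ and $\beta\in(0,1)$, depending only on $U,\omega,G,n,K$, such that $\|w\|_{H^1(U)}+\|Lw\|_{L^2(U)}\leq1$ implies
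\[
\|w\|_{H^1(G)}\leq C\big(\|w\|_{H^1(\omega)}+\|Lw\|_{L^2(U)}\big)^\beta.
\]
\end{lem}

\begin{proof}
Take $\Lambda=2$. Let $F\subset U$ be a compact connected set containing $G$ and the centre $y_0$ of $\omega$. Fix $s\leq s_0$ with $B_s(y_0)\subset\omega$ and $B_{Ns}(y)\subset U$ for all $y\in F$. Put $p(y):=\|w\|_{H^1(B_s(y))}+\|Lw\|_{L^2(U)}\leq1$. By Lemma \ref{lem:H1}, $p(y')\leq Cp(y)^\theta$ for $y,y'\in F$ with $|y-y'|\leq s$. Cover $F$ by finitely many balls $B_s(y)$ with $y\in F$. Each centre is reached from $y_0$ in finitely many such steps, and the claim follows.
\end{proof}

\section{Quantitative Unique Continuation}
\label{sec:ucp}

To avoid boundary estimates on $\Gamma$, we enlarge $D_2$. Fix a ball $B$ centred on $\Gamma$, so small that $\overline B\cap\p D_2\subset\Gamma$ and $\overline B\cap\overline{D}_1=\emptyset$. Put $D:=D_2\cup B$ and fix a ball $\omega\subset B\setminus\overline{D}_2$. Both $D$ and $D\setminus\overline{D}_1$ are connected, and no regularity of $\p D$ will be used. From now on, constants depend only on $D_1,D_2,\Gamma,n,K$ unless stated otherwise.

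For $0<\delta\leq1$ we equip $W:=\{w\in H^1_0(D):Lw\in L^2(D)\}$ with
\[
\|w\|_\delta^2:=\|Lw\|_{L^2(D_1)}^2+\delta^{-2}\|Lw\|_{L^2(D\setminus\overline{D}_1)}^2+\delta^{-2}\|w\|_{H^1(\omega)}^2.
\]

\begin{lem}
\label{lem:apriori}
There is $C_0\geq1$ such that $\|w\|_{H^1(D)}+\|Lw\|_{L^2(D)}\leq C_0\|w\|_\delta$ for all $w\in W$ and $0<\delta\leq1$. In particular, $(W,\|\cdot\|_\delta)$ is a Hilbert space.
\end{lem}

\begin{proof}
Normalize the left hand side to be $1$. Testing $Lw$ against $w$ gives
\[
1\leq C_1\big(\|w\|_{L^2(D)}+\|Lw\|_{L^2(D)}\big).
\]
By H\"older's inequality and the embedding $H^1_0(D)\subset L^{2n/(n-1)}(D)$, we have $\|w\|_{L^2(D\setminus G)}\leq C_2|D\setminus G|^{1/(2n)}$ for open $G\Subset D$. Fix $G$ so that this bound is at most $1/(2C_1)$. Lemma \ref{lem:chain} with $U=D$ then gives $\frac12\leq C\tau^\beta$, where $\tau:=\|w\|_{H^1(\omega)}+\|Lw\|_{L^2(D)}\leq1$. Since $\tau\leq2\|w\|_\delta$, the lemma follows.
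\end{proof}

Let $d(x):=\dist(x,D_1)$, fix $R>0$ with $\{d\leq R\}\subset D_2$, and let $\Omega:=\{0<d<R\}$ be the outer collar of $D_1$. The second estimate below is the core of the proof.

\begin{prop}
\label{prop:ucp}
For each open $G\Subset D\setminus\overline{D}_1$ there are $C\geq1$ and $\beta\in(0,1)$, depending also on $G$, such that
\begin{equation}
\label{eq:holder}
\|w\|_{H^1(G)}\leq C\delta^\beta\|w\|_\delta\qquad\text{for } w\in W,\ 0<\delta\leq1.
\end{equation}
Moreover, there are $C\geq1$ and $\sigma>0$ such that
\begin{equation}
\label{eq:log}
\|w\|_{H^1(\Omega)}\leq C|\log\delta|^{-\sigma}\|w\|_\delta\qquad\text{for } w\in W,\ 0<\delta\leq e^{-1}.
\end{equation}
\end{prop}

\begin{proof}
We may assume $\|w\|_\delta=1/C_0$. Then
\begin{equation}
\label{eq:normal}
\|w\|_{H^1(D)}+\|Lw\|_{L^2(D)}\leq1,\qquad \|Lw\|_{L^2(D\setminus\overline{D}_1)}\leq\delta,\qquad\|w\|_{H^1(\omega)}\leq\delta,
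\end{equation}
and \eqref{eq:holder} is Lemma \ref{lem:chain} with $U=D\setminus\overline{D}_1$.

For \eqref{eq:log} we use the following property of the Lipschitz domain $D_1$. There is $M\geq1$ such that, for all small $r>0$,
\begin{equation}
\label{eq:cone}
\begin{gathered}
\text{if $0<d(x)\leq2r$ and $0<s\leq r$, then there is $y$ with}\\
|y-x|\leq Ms\quad\text{and}\quad d(y)\geq d(x)+2s.
\end{gathered}
\end{equation}
Indeed, in a ball of fixed radius around a point of $\p D_1$ nearest to $x$, the complement of $D_1$ agrees in suitable coordinates with $Z=\{z_n\geq\phi(z')\}$, where $\phi$ has Lipschitz constant at most $\lambda=\lambda(D_1)$. For $M=2(1+\lambda)$ we have $Z+B_{2s}(Mse_n)\subset Z$. Since $B_{d(x)}(x)\subset Z$, the point $y=x+Mse_n$ satisfies $B_{d(x)+2s}(y)\subset Z$, which gives \eqref{eq:cone}.

Take $N,s_0,\theta$ from Proposition \ref{prop:balls} with $\Lambda=M+1$. Fix $r\leq s_0$ such that \eqref{eq:cone} holds and $(2N+2)r\leq R$, and put $E(t):=\|w\|_{H^1(\{t<d<R\})}$. We claim the \emph{layer estimate}
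\begin{equation}
\label{eq:layer}
E(t)\leq C\Big(E(t+s)+s\|Lw\|_{L^2(\{t-2Ns<d<R\})}\Big)^\theta\qquad\text{for } 0\leq t\leq r,\ 0<s\leq r.
\end{equation}
Note that the set $\{t-2Ns<d<R\}$ contains $D_1$ when $t<2Ns$.

To prove \eqref{eq:layer}, let $\{x_i\}$ be a maximal subset of the layer $\{t<d\leq t+s\}$ with mutual distances at least $s$. The balls $B_s(x_i)$ cover the layer, and no point lies in more than $(4N+1)^n$ of the balls $B_{2Ns}(x_i)$. With $y_i$ given by \eqref{eq:cone},
\begin{gather*}
B_s(x_i)\subset B_{\Lambda s}(y_i),\qquad B_s(y_i)\subset\{t+s<d<R\},\\
B_{Ns}(y_i)\subset B_{2Ns}(x_i)\subset\{t-2Ns<d<R\}.
\end{gather*}
Let $P_i,Q_i$ be the quantities of Lemma \ref{lem:H1} for the centre $y_i$. That lemma and H\"older's inequality give
\[
E(t)^2-E(t+s)^2\leq C\sum_iP_i^{2\theta}Q_i^{2(1-\theta)}\leq C\Big(\sum_iP_i^2\Big)^\theta\Big(\sum_iQ_i^2\Big)^{1-\theta}.
\]
By the bounded overlap, $(\sum_iP_i^2)^{1/2}$ is at most a constant times the bracket in \eqref{eq:layer}, and $\sum_iQ_i^2\leq C$ by \eqref{eq:normal}. Since $E(t+s)\leq E(t+s)^\theta$, this proves \eqref{eq:layer}.

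We apply \eqref{eq:layer} in two ways. For $s=t/(2N)$ the balls stay outside $D_1$, where the source has norm at most $\delta$. For $t=0$ they may enter $D_1$, and we use only $\|Lw\|_{L^2(D)}\leq1$. With $q:=1+1/(2N)$, we obtain
\begin{equation}
\label{eq:two}
E(t)\leq C\big(E(qt)+\delta\big)^\theta,\qquad E(0)\leq C\big(E(s)+s\big)^\theta\qquad\text{for }0<t,s\leq r.
\end{equation}
By \eqref{eq:holder} and the first inequality in \eqref{eq:two}, the numbers $m_k:=E(rq^{-k})+\delta$ satisfy $m_0\leq C\delta^\beta$ and $m_{k+1}\leq Cm_k^\theta$. Hence $m_k\leq C^{1/(1-\theta)}\delta^{\beta\theta^k}$. The second inequality, with $s=rq^{-k}$, then gives
\[
E(0)\leq C\big(\delta^{\beta\theta^k}+q^{-k}\big)^\theta\qquad\text{for all integers }k\geq0.
\]
Write $\ell:=|\log\delta|\geq1$ and $q=\theta^{-\gamma}$ with $\gamma>0$. Choose $k\geq0$ with $\theta^{k+1}<\ell^{-1/2}\leq\theta^k$. Then $\delta^{\beta\theta^k}\leq e^{-\beta\sqrt\ell}$ and $q^{-k}\leq q\ell^{-\gamma/2}$, so \eqref{eq:log} holds with $\sigma=\gamma\theta/2$.
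\end{proof}

\section{Quantitative Runge Approximation}
\label{sec:runge}

It remains to turn Proposition \ref{prop:ucp} into an approximation result. The construction works for any $h\in L^2(D_1)$. The equation for $h$ is needed only afterwards, to bound the error.

\begin{lem}
\label{lem:dual}
Let $h\in L^2(D_1)$ and $0<\delta\leq1$, and put
\[
A_\delta:=\sup\{(h,Lw)_{L^2(D_1)}: w\in W,\ \|w\|_\delta\leq1\}.
\]
Then there is $u\in S_2$ with $\|h-u\|_{L^2(D_1)}\leq A_\delta$ and $\|u\|_{H^{1/2}(\p D_2)}\leq C\delta^{-1}\|h\|_{L^2(D_1)}$.
\end{lem}

\begin{proof}
By the Riesz theorem, the functional $w\mapsto(h,Lw)_{L^2(D_1)}$ on $(W,\|\cdot\|_\delta)$ is represented by some $z\in W$ with $\|z\|_\delta=A_\delta\leq\|h\|_{L^2(D_1)}$. Define $u\in L^2(D)$ and $g\in H^{-1}(D)$ by
\[
u:=\begin{cases}h-Lz&\text{in }D_1,\\-\delta^{-2}Lz&\text{in }D\setminus\overline{D}_1,\end{cases}
\qquad g(w):=\delta^{-2}(z,w)_{H^1(\omega)}.
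\]
Then $\|h-u\|_{L^2(D_1)}\leq A_\delta$ and $\|u\|_{L^2(D)}+\|g\|_{H^{-1}(D)}\leq4\delta^{-1}\|h\|_{L^2(D_1)}$. The identity defining $z$ reads
\begin{equation}
\label{eq:weak}
(u,Lw)_{L^2(D)}=g(w)\qquad\text{for all }w\in W.
\end{equation}

This implies that $u\in H^1_0(D)$ and $Lu=g$. Indeed, by the Lax--Milgram lemma, $T:=L-K-1$ is a symmetric isomorphism $H^1_0(D)\to H^{-1}(D)$ with $\|T^{-1}\|\leq K$. By \eqref{eq:weak}, the function $\tilde u:=T^{-1}(g-(K+1)u)$ satisfies $(\tilde u-u,Tw)_{L^2(D)}=0$ for all $w\in W$. Since $T(W)=L^2(D)$, we get $u=\tilde u$, and hence also $\|u\|_{H^1(D)}\leq C\delta^{-1}\|h\|_{L^2(D_1)}$.

As $\omega\cap D_2=\emptyset$, we have $Lu=0$ in $D_2$. Moreover, $u$ is an $H^1$ limit of functions in $C_c^\infty(D)$, whose restrictions to $\p D_2$ are supported in $B\cap\p D_2\subset\Gamma$. Thus $u|_{D_2}\in S_2$, and the trace theorem gives the stated bound.
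\end{proof}

Both theorems now follow by estimating $A_\delta$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Extend $h\in S_1$ to $\bar h\in H^1_0(\{d<R\})$ with $\|\bar h\|_{H^1}\leq C\|h\|_{H^1(D_1)}$. Let $0<\delta\leq e^{-1}$ and $\|w\|_\delta\leq1$. The trace of $w$ on $\p D_1$ may be taken from the side of $\Omega$. So there is $v\in H^1(D_1)$ with $w-v\in H^1_0(D_1)$ and $\|v\|_{H^1(D_1)}\leq C\|w\|_{H^1(\Omega)}$. Since $Lh=0$ in $D_1$, we have $b_{D_1}(h,w)=b_{D_1}(h,v)$. Testing $Lw$ against $\bar h$ therefore gives
\begin{align*}
(h,Lw)_{L^2(D_1)}&=-b_{D_1}(h,v)-b_\Omega(\bar h,w)-(\bar h,Lw)_{L^2(\Omega)}\\
&\leq C\|h\|_{H^1(D_1)}\big(\|w\|_{H^1(\Omega)}+\delta\big).
\end{align*}
By \eqref{eq:log}, $A_\delta\leq C_*|\log\delta|^{-\sigma}\|h\|_{H^1(D_1)}$ for some $C_*\geq1$. Lemma \ref{lem:dual} with $\delta=\exp(-(C_*/\epsilon)^{1/\sigma})$ proves the theorem, with $\mu=1/\sigma$.
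\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Here constants may also depend on $\tilde D$. Fix $\chi\in C_c^\infty(\tilde D)$ with $\chi=1$ near $\overline{D}_1$, and an open set $G\Subset D\setminus\overline{D}_1$ containing the support of $\nabla\chi$. Let $\|w\|_\delta\leq1$. Since $b_{\tilde D}(h,\chi w)=0$,
\[
(\chi h,Lw)_{L^2(\tilde D)}=b_{\tilde D}(h,\chi w)-b_{\tilde D}(\chi h,w)=\int_{\tilde D}a^{ij}\p_i\chi\,(w\,\p_jh-h\,\p_jw)\,dx.
\]
Hence $(h,Lw)_{L^2(D_1)}\leq C\|h\|_{H^1(\tilde D)}(\|w\|_{H^1(G)}+\delta)$. By \eqref{eq:holder}, $A_\delta\leq C_*\delta^\beta\|h\|_{H^1(\tilde D)}$ for some $C_*\geq1$. Lemma \ref{lem:dual} with $\delta=(\epsilon/C_*)^{1/\beta}$ proves the theorem, with $\mu=1/\beta$.
\end{proof}

\begin{rmk}
The norm of the solution operator for the Dirichlet problem in $D_2$ blows up as an eigenvalue of $L$ approaches zero. We never use that operator, because Lemma \ref{lem:apriori} takes its place. This is why $C$ and $\mu$ are uniform over all coefficients satisfying \eqref{eq:coeff}.
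\end{rmk}

\end{document}
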